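\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\spann{\operatorname{span}}
\def\sgn{\operatorname{sgn}}
\def\Id{\operatorname{Id}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}

\title{Sub-Finsler minimizers and groups of polynomial geodesic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely generated virtually nilpotent group embeds in a virtually nilpotent group of the same step that has polynomial geodesic growth. In particular, polynomial geodesic growth occurs in every step, which answers a question of Bishop and Elder. The proof rests on a uniform bound for the number of switchings in a polyhedral sub-Finsler problem. We also show that a bound of this kind is necessary: if the geodesic growth of a group is $O(n^D)$, then any two points of its asymptotic cone are joined by a minimizer with at most $2D$ straight arcs.
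\end{abstract}

\section{Introduction}

The geodesic growth function of a group counts the shortest words, in a given generating set, of length at most $n$. It dominates the usual growth function. So by Gromov's theorem \cite{gromov}, a group of polynomial geodesic growth is virtually nilpotent. The study of the converse was started by Bridson, Burillo, Elder and \v{S}uni\'c \cite{bbes}, and we refer to \cite{be,bodart} for its history.

Steps 1 and 2 are well understood. Virtually abelian examples were given in \cite{bbes}, Bishop and Elder \cite{be} found the first example of step 2, and Bodart \cite{bodart} obtained a complete criterion in these two steps. Bishop and Elder asked whether higher steps occur. To our knowledge no example was known. Moreover, Bodart showed that a virtually Engel group, which has step 3 and satisfies his criterion, has intermediate geodesic growth.

We approach this question through time-optimal control. Ardentov, Le Donne and Sachkov \cite{als} bounded the number of arcs of $\ell_\infty$ sub-Finsler minimizers on the Cartan group. Their tool is the second-order test of Agrachev and Gamkrelidze \cite{ag}, which varies the durations of the arcs of a bang-bang trajectory. We use these variations in two ways. When their second-order effect vanishes, they allow us to remove arcs. In general their effect is small enough that one geodesic word with many arcs produces many others. Our results are summarized as follows.

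\begin{theorem}\label{th:main}
\begin{itemize}
\item[(i)] Every finitely generated virtually nilpotent group of step $s$ embeds in a virtually nilpotent group of step $s$ that has polynomial geodesic growth with respect to some finite symmetric generating set.
\item[(ii)] If a group has geodesic growth $O(n^D)$ with respect to a finite symmetric generating set, then any two points of its asymptotic cone are connected by a minimizer that consists of at most $2D$ horizontal segments.
\end{itemize}
\end{theorem}

Consequently, a finitely generated group has polynomial growth if and only if it embeds in a group of polynomial geodesic growth.

The examples are explicit. Consider matrices of size $s+1$ over the ring $\Z[z]/(z^{s+1})$. Let $a=I+zE_{01}$, and let $t$ be the cyclic permutation matrix. The group $\langle a,t\rangle$ is virtually nilpotent of step $s$, and it has polynomial geodesic growth with respect to $\{a^{\pm1},t^{\pm1}\}$.

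Sec.~\ref{sec:problem} fixes the notation and recalls the known results. In Sec.~\ref{sec:arcs} we bound the number of arcs of minimizers for a class of nilpotent groups of arbitrary step. In Sec.~\ref{sec:integer} we pass from real to integer durations, and in Sec.~\ref{sec:words} we deduce a sufficient condition for polynomial geodesic growth. Sec.~\ref{sec:cone} contains the necessary condition. In Sec.~\ref{sec:embedding} we construct the examples and prove Th.~\ref{th:main}.

\section{Problem statement and previous results}\label{sec:problem}

Let $G$ be a group with a finite symmetric generating set $S$. For a word $w$ over $S$, denote by $\ell(w)$ its length and by $\bar w$ the element that it represents. Put $|g|=\min\{\ell(w)\mid \bar w=g\}$. A word is \emph{geodesic} if $\ell(w)=|\bar w|$. The \emph{geodesic growth function} is
$$
\gamma(n)=\#\{w \mid w \text{ is geodesic},\ \ell(w)\le n\}.
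$$
It is \emph{polynomial} if $\gamma(n)=O(n^D)$ for some $D$. This property depends on $S$. We say that $G$ is \emph{virtually nilpotent of step $s$} if it has a torsion-free nilpotent subgroup of finite index whose step is exactly $s$.

The following results are the closest to ours. None of them is used in the proofs.
\begin{itemize}
\item If the normal closure of some element of $G$ is abelian and has finite index, then $G$ has polynomial geodesic growth for some $S$ \cite{bbes}.
\item The geodesic growth of a virtually abelian group is polynomial or exponential \cite{bishop}.
\item A finite extension of the Heisenberg group has polynomial geodesic growth \cite{be}.
\item For virtually nilpotent $G$, subexponential geodesic growth is equivalent to a condition on a polytope defined by $S$. In steps 1 and 2 this condition gives polynomial geodesic growth, and in step 3 it does not \cite{bodart}.
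\end{itemize}
The polynomial bound in \cite{bodart} relies on Stoll's approximation of word metrics by trajectories with boundedly many arcs \cite{stoll}, which is specific to step 2. In higher step, polyhedral sub-Finsler minimizers may have singular arcs \cite{als} or infinitely many switchings \cite{lz}.

We use the following standard facts. A finitely generated torsion-free nilpotent group $H$ is a cocompact lattice in a simply connected nilpotent Lie group $M$, its Malcev completion. We denote by $L$ the Lie algebra of $M$. The logarithms of any generators of $H$ generate $L$.

To describe the asymptotic cone, identify $M$ with $L$ by the exponential map. Choose a decomposition $L=V_1\oplus\dots\oplus V_s$ such that $V_i\oplus\dots\oplus V_s$ is the $i$-th term of the lower central series. Let $\delta_\varepsilon$ multiply $V_i$ by $\varepsilon^i$, and put
$$
x*_\varepsilon y=\delta_\varepsilon\bigl(\delta_\varepsilon^{-1}x\cdot\delta_\varepsilon^{-1}y\bigr).
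$$
This product is polynomial in $(x,y,\varepsilon)$. At $\varepsilon=0$ it defines a Carnot group $M_\infty=(L,*_0)$ with horizontal space $V_1$.

\begin{theorem}[\cite{pansu,breuillard}]\label{th:pansu}
Let $H$ be a torsion-free nilpotent subgroup of finite index in $G$. There is a norm $\|\cdot\|$ on $V_1$ such that the corresponding sub-Finsler distance $d_\infty(x)$ from $0$ to $x$ in $M_\infty$ satisfies $|h|/d_\infty(h)\to1$ as $h\to\infty$ in $H$.
\end{theorem}

The group $M_\infty$ with this left-invariant distance is the asymptotic cone of $(G,S)$. Since $d_\infty\circ\delta_\varepsilon=\varepsilon d_\infty$, for $h_n\in H$ we have
\begin{equation}\label{eq:pansu}
\delta_{1/n}h_n\to y\quad\Longrightarrow\quad |h_n|/n\to d_\infty(y).
\end{equation}
For the same reason, $\delta_{1/n}h_n$ is bounded if $|h_n|=O(n)$, and tends to $0$ if $|h_n|=o(n)$.

\section{Bound on the number of arcs of bang-bang minimizers}\label{sec:arcs}

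In this section and the next one, $H$ is a torsion-free nilpotent group with generators $a_1,\dots,a_q$ such that
\begin{equation}\label{eq:A}
[a_i,\,ha_ih^{-1}]=1\qquad\text{for all } h\in H,\quad i=1,\dots,q.
\end{equation}
These are the relations of Milnor's link groups \cite{milnor}. They always hold in step at most 2. Put
$$
X_i=\log a_i,\qquad L_i=\spann\{\Ad_hX_i\mid h\in H\}.
$$
By \eqref{eq:A}, the conjugates of $a_i$ commute pairwise, and hence so do their logarithms. The space $L_i$ is invariant under each $\Ad_{a_j}$, thus under $\ad X_j=\log\Ad_{a_j}$. Therefore $L_i$ is an abelian ideal of $L$. In particular,
\begin{equation}\label{eq:square}
(\ad X_i)^2=0.
\end{equation}

Consider the left-invariant time-optimal problem
$$
\dot x=\sum_{i=1}^q u_iX_i,\qquad x\in M,\qquad \sum_{i=1}^q|u_i|\le1,\qquad x(0)=\Id.
$$
By a \emph{bang-bang trajectory} with $k$ arcs and endpoint $x$ we mean a factorization
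\begin{equation}\label{eq:bang}
x=\exp(t_1X_{i_1})\cdots\exp(t_kX_{i_k}),\qquad t_j\in\R\setminus\{0\}.
\end{equation}
Its length is $\sum_j|t_j|$. Let $d(x)$ be the infimum of the lengths of such trajectories. It is finite by the Rashevsky--Chow theorem. Clearly $d(xy)\le d(x)+d(y)$ and $d(x^{-1})=d(x)$.

\begin{prop}\label{prop:arcs}
Let $K=\sum_i\dim L_i$. Every $x\in M$ is the endpoint of a bang-bang trajectory of length $d(x)$ with at most $K$ arcs. The sets $\{x\mid d(x)\le R\}$ are compact.
\end{prop}

\begin{proof}
Take a trajectory \eqref{eq:bang} with $k>K$. For some $i$, the set $J=\{j\mid i_j=i\}$ has more than $\dim L_i$ elements. Let $p$ be the ordered product of the arcs whose indices are not in $J$. For $j\in J$, let $p_j$ be the product of those among them that precede the $j$-th arc, and put $Z_j=\Ad_{p_j}X_i\in L_i$. The vectors $Z_j$ commute, so
\begin{equation}\label{eq:linear}
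x=\exp\Bigl(\sum_{j\in J}t_jZ_j\Bigr)\,p.
\end{equation}
Neither $p$ nor the $Z_j$ depend on the durations $t_j$, $j\in J$.

Choose $\alpha\in\R^J\setminus\{0\}$ with $\sum_j\alpha_jZ_j=0$. Changing its sign, we may assume that $\sum_j\alpha_j\sgn t_j\le0$. Then $\alpha_j\sgn t_j<0$ for some $j$. Replace $t_j$ by $t_j+\tau\alpha_j$ for $j\in J$, and increase $\tau$ from $0$ until one of these numbers vanishes. The endpoint does not change, by \eqref{eq:linear}, and the length does not increase. We have removed an arc.

Thus $d(x)$ is the infimum over trajectories with at most $K$ arcs. If zero durations are allowed, those of length at most $R$ form a compact family. Both claims follow.
\end{proof}

\begin{remark}
In the test used in \cite{ag,als}, the relation $\sum_j\alpha_jZ_j=0$ fixes the endpoint to first order, and the second-order term is a quadratic form built from the brackets $[Z_j,Z_l]$. We vary only the arcs of one generator, so these brackets vanish and the variation is exact. The elimination of an arc is then Carath\'eodory's argument. In step $2$ a bound of this kind is due to Stoll \cite{stoll}.
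\end{remark}

\section{Trajectories with integer durations}\label{sec:integer}

Rounding the durations in \eqref{eq:bang} can move the endpoint by an unbounded distance, because each rounding error is conjugated by long arcs. We avoid this by replacing one arc with several parallel arcs that pass through lattice points.

\begin{lemma}\label{lem:convex}
For every $x\in M$ there are at most $2^K$ elements $h_l\in H$, with $d(h_l)\le d(x)+K$, and numbers $\lambda_l\ge0$ such that
$$
\Ad_x=\sum_l\lambda_l\Ad_{h_l},\qquad \sum_l\lambda_l=1.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:square}, the operator $\Ad_{\exp(tX_i)}=\Id+t\ad X_i$ is an affine function of $t$. So it is a convex combination of $\Ad_{a_i^m}$ and $\Ad_{a_i^{m+1}}$, where $m=\lfloor t\rfloor$. Apply this to each arc of a trajectory given by Prop.~\ref{prop:arcs}, and expand the product.
\end{proof}

\begin{prop}\label{prop:round}
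For every integer $N\ge1$ there is a finite set $\Omega\subset H$ such that every $h\in H$ can be written as
$$
h=\omega_0\,a_{i_1}^{Nm_1}\,\omega_1\cdots a_{i_r}^{Nm_r}\,\omega_r,
\qquad \omega_j\in\Omega,\quad m_j\in\Z,
$$
with $r\le K2^K$ and $N\sum_j|m_j|\le d(h)$.
\end{prop}

\begin{proof}
We first move an element $x\in M$ across one arc $\exp(tX_i)$. Take $h_l$ and $\lambda_l$ for $x$ from Lemma~\ref{lem:convex}. Rounding towards zero, write
$$
t\lambda_l=Nm_l+\theta_l,\qquad m_l\in\Z,\quad N|m_l|\le|t|\lambda_l,\quad|\theta_l|<N.
$$
All the vectors $\Ad_{h_l}X_i$ lie in the abelian ideal $L_i$. Hence
\begin{equation}\label{eq:move}
x\exp(tX_i)=\exp\Bigl(\sum_l t\lambda_l\Ad_{h_l}X_i\Bigr)x=g\,x',
\end{equation}
where
$$
g=\prod_l h_l\,a_i^{Nm_l}\,h_l^{-1},\qquad
x'=\Bigl(\prod_l h_l\exp(\theta_lX_i)\,h_l^{-1}\Bigr)x.
$$
Here $g\in H$ and $N\sum_l|m_l|\le|t|$. If $d(x)\le R$, then
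$$
d(x')\le\rho(R):=R+2^K(2R+2K+N),\qquad d(h_l)\le\rho(R).
$$
These bounds do not depend on $t$.

Now take a trajectory for $h$ of length $d(h)$ with $k\le K$ arcs. Start with $x_0=\Id$ and apply \eqref{eq:move} to the arcs from left to right. We obtain $h=g_1\cdots g_kx_k$, and the exponents that occur in $g_1,\dots,g_k$ satisfy the required inequality. Since $h$ and the $g_j$ belong to $H$, so does $x_k$.

Let $R^*$ be the $K$-th iterate of $\rho$ at $0$. The element $x_k$ and all the $h_l^{\pm1}$ that were used lie in $B=\{x\in H\mid d(x)\le R^*\}$. This set is finite, by Prop.~\ref{prop:arcs} and the discreteness of $H$. We can take $\Omega=B\cdot B$.
\end{proof}

\begin{remark}
For $N=1$, Prop.~\ref{prop:round} shows that the word metric of the generators $a_i^{\pm1}$ is at bounded distance from $d$. This is the estimate proved in step $2$ in \cite{stoll} and discussed for higher steps in \cite{bld}. It applies, for instance, to the integer unitriangular groups with their standard generators.
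\end{remark}

\section{Bound on the number of switchings of geodesic words}\label{sec:words}

The following theorem reduces to the result of \cite{bbes} when $H$ is abelian. As in \cite{bbes,be,bodart}, the generating set is chosen so that every switching wastes a definite amount of length.

\begin{theorem}\label{th:suff}
Let $G$ be a finitely generated group, and let $a\in G$ be an element whose normal closure $H$ has finite index. Assume that $a$ commutes with $hah^{-1}$ for all $h\in H$.
\begin{itemize}
\item[(a)] For every finite symmetric generating set $T$ of $G$ there is $N\ge1$ such that $G$ has polynomial geodesic growth with respect to $S=T\cup\{a^{\pm N}\}$.
\item[(b)] If $H$ is torsion-free, $G=H\rtimes F$, and $T$ is a symmetric generating set of the finite group $F$, then $G$ has polynomial geodesic growth with respect to $S=T\cup\{a^{\pm1}\}$.
\end{itemize}
\end{theorem}

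\begin{proof}
We may assume that $G$ is infinite. Let $f_1=1,f_2,\dots,f_q$ represent the cosets of $H$. In case (b) we take the elements of $F$. Put $a_i=f_iaf_i^{-1}$. These elements satisfy \eqref{eq:A}. So their normal closures in $H$ are abelian, and $H$ is the product of these normal closures. By Fitting's theorem $H$ is nilpotent. The $a_i$ generate $H$ modulo $[H,H]$, hence they generate $H$.

In case (a) we reduce to torsion-free $H$ as follows. There is a torsion-free subgroup of finite index in $H$ that is normal in $G$, and it contains some power $a^p$, $p\ge1$. The normal closure of $a^p$ is then torsion-free. Its image in $H/[H,H]$ has finite index, so it has finite index in the nilpotent group $H$. We replace $a$ by $a^p$ and choose the $f_i$ again. Thus Secs.~\ref{sec:arcs} and \ref{sec:integer} apply.

For $t\in T$ and $1\le i\le q$, write $f_it=\sigma(i,t)f_j$ with $\sigma(i,t)\in H$. Put $C_0=\max d(\sigma(i,t))$ and fix an integer $N\ge\max(1,2C_0)$. In case (b) we have $C_0=0$, and we take $N=1$.

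Let $w$ be a geodesic word over $S$. Suppose that it has $m$ letters $a^{\pm N}$ and $k$ other letters, and write $\bar w=hf_j$ with $h\in H$. We read $w$ from left to right, using the identities
$$
f_ia^{\pm N}=a_i^{\pm N}f_i,\qquad f_it=\sigma(i,t)f_{i'}.
$$
This expresses $h$ as a product of $m$ elements $a_i^{\pm N}$ and $k$ elements $\sigma(i,t)$. Therefore
\begin{equation}\label{eq:lower}
d(h)\le Nm+C_0k\le N(m+k/2).
\end{equation}
On the other hand, $a_i^{Nr}=f_i(a^N)^rf_i^{-1}$ has word length at most $|r|+2|f_i|$. So Prop.~\ref{prop:round} gives a constant $C$, independent of $w$, such that
\begin{equation}\label{eq:upper}
m+k=|hf_j|\le d(h)/N+C.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, $k\le2C$.

A geodesic word has no adjacent letters $a^N$ and $a^{-N}$. Hence a geodesic word of length at most $n$ is determined by $k\le 2C$ letters of $T$ and $k+1$ integers in $[-n,n]$. Thus $\gamma(n)=O(n^{2C+1})$.
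\end{proof}

\section{Minimizers in the asymptotic cone}\label{sec:cone}

In this section $(G,S)$ is any pair with $\gamma(n)=O(n^D)$. By Gromov's theorem, $G$ has a torsion-free nilpotent normal subgroup $H$ of finite index $q$. We do not assume \eqref{eq:A}. We fix representatives of the cosets of $H$ and use the notation of Th.~\ref{th:pansu}.

\subsection{Arcs of a word}

Call a word $c$ a \emph{loop} if $1\le\ell(c)\le q$ and $\bar c\in H$. Powers of loops play the role of bang arcs.

\begin{lemma}\label{lem:factor}
Every word can be written as
\begin{equation}\label{eq:factor}
u_0c_1^{m_1}u_1\cdots c_k^{m_k}u_k,\qquad m_i\ge1,\quad \ell(u_i)\le2q,
\end{equation}
where the $c_i$ are loops, in such a way that the words $u_0c_1^{m'_1}u_1\cdots c_k^{m'_k}u_k$, $m'\in\Z_{\ge0}^k$, are pairwise distinct.
\end{lemma}

\begin{proof}
Read the word from left to right. If at least $q$ letters remain, then two of the $q+1$ prefixes of the next $q$ letters lie in the same coset of $H$. This gives a loop $c$. Take the longest power of $c$ that starts at this place, skip the next $\ell(c)$ letters (or all that remain), and repeat.

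In the resulting factorization $\ell(u_i)\le 2q$. For $1\le i<k$, the word $u_i$ has at least $\ell(c_i)$ letters and does not begin with $c_i$. Suppose that two exponent vectors first differ at an index $i<k$. After a common prefix, one of the two words continues with $u_i$ and the other with $c_i$, so the words differ. If the vectors differ only at the index $k$, then the words have different lengths.
\end{proof}

\subsection{Variation of the durations}

Fix a Euclidean norm $\|\cdot\|_e$ on $L$, a point $x\in M_\infty$, and a number $\Lambda>0$. For words with $\bar w\in H$ consider the penalized length
$$
\Phi_n(w)=\ell(w)+n\Lambda\,\|\delta_{1/n}\bar w-x\|_e^2.
$$
Let $w_n$ be a minimizer. Comparison with the empty word gives $\ell(w_n)\le Rn$, where $R=\Lambda\|x\|_e^2$. Lengths are integers and the penalty depends only on $\bar w$. Hence
\begin{equation}\label{eq:gap}
\Phi_n(w)<\Phi_n(w_n)+1\quad\Longrightarrow\quad w\text{ is geodesic}.
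\end{equation}
We now count perturbations of $w_n$. The lower bound for the virtually Engel group in \cite{bodart} is also obtained by perturbing near-optimal words.

\begin{prop}\label{prop:count}
There is $\kappa\in(0,1)$, independent of $n$, with the following property. Write $w_n$ in the form \eqref{eq:factor}. If integers $r_i$ satisfy $0\le r_i\le m_i$ and $\sum_ir_i^2\le\kappa n$, then
$$
\gamma(2Rn)\ge\frac12\prod_{i=1}^k(2r_i+1).
$$
\end{prop}

\begin{proof}
Denote by $w(m')$ the word \eqref{eq:factor} with integer exponents $m_j'\in[0,2m_j]$. It represents an element of $H$, and its length is at most $2Rn$. All the constants below are independent of $n$, $i$ and $m'$.

Fix all exponents except the $i$-th, which we call $\tau$. The word then represents
$$
p\,\bar c_i^{\,\tau}p'=(p\,\bar c_i\,p^{-1})^\tau\,pp',\qquad pp'\in H,\quad |p|,\,|p'|\le2Rn.
$$
Write $p=hf$, where $h\in H$ and $f$ is a coset representative. Put $y=\delta_{1/n}h$ and $z=\delta_{1/n}(f\bar c_if^{-1})$. Then $y$ is bounded, and $z=O(1/n)$ because $f\bar c_if^{-1}$ ranges over a finite set. The expression
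$$
Z:=\delta_{1/n}(p\,\bar c_i\,p^{-1})=y*_{1/n}z*_{1/n}(-y)
$$
is polynomial in $(y,z,1/n)$ and vanishes for $z=0$. So $Z=O(1/n)$. The point $y'=\delta_{1/n}(pp')$ is bounded too. As a function of $\tau$, the penalized length equals
$$
\mathrm{const}+\tau\ell(c_i)+n\Lambda\,\|(\tau Z)*_{1/n}y'-x\|_e^2.
$$
This formula makes sense for real $\tau\in[0,2m_i]$, and $\tau Z$ is bounded on this interval. The second derivative in $\tau$ is therefore at most $C/n$ in absolute value.

Choose the $m_i'$ independently and uniformly in $\{m_i-r_i,\dots,m_i+r_i\}$, and replace $m_i$ by $m_i'$ one index at a time. At each step the linear term of Taylor's formula has conditional mean zero, and the remainder is at most $Cr_i^2/n$. Thus
$$
\mathbb E\bigl[\Phi_n(w(m'))-\Phi_n(w_n)\bigr]\le\frac Cn\sum_ir_i^2\le\frac12
$$
if $\kappa\le1/(2C)$. The random variable in brackets is nonnegative. By Markov's inequality it is less than $1$ with probability at least $1/2$. The corresponding words are geodesic by \eqref{eq:gap}, and distinct by Lemma~\ref{lem:factor}.
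\end{proof}

\subsection{Bound on the number of segments}

\begin{theorem}\label{th:nec}
Let $\gamma(n)=O(n^D)$. There is a finite set $\mathcal Y\subset V_1$ such that any two points of $M_\infty$ are connected by a minimizer that consists of at most $2D$ horizontal segments with directions in $\mathcal Y$.
\end{theorem}

\begin{proof}
Let $\mathcal B\subset H$ be the finite set of elements $f\bar cf^{-1}$, where $c$ is a loop and $f$ is a coset representative. Let $\mathcal Y$ be the set of their $V_1$-components. By left-invariance it suffices to connect $0$ to a given point $x$.

Fix $\Lambda$ and consider the words $w_n$. First apply Prop.~\ref{prop:count} with $r_i=1$ for $\min(k,\lfloor\kappa n\rfloor)$ indices and $r_i=0$ for the others. We get $3^{\min(k,\lfloor\kappa n\rfloor)}=O(n^D)$, so $k=O(\log n)$.

Next put $J=\lfloor2D\rfloor+1$, and suppose that $J$ of the exponents $m_i$ are at least $\sqrt n$. Taking $r_i=\lfloor\sqrt{\kappa n/J}\rfloor$ for these indices and $r_i=0$ for the others, we get $n^{J/2}=O(n^D)$. This is false for large $n$.

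Thus, for large $n$, at most $2D$ exponents reach $\sqrt n$. The remaining powers and the words $u_i$ have total length $O(\sqrt n\log n)$. We renumber the long powers and insert coset representatives around them. This gives
$$
\bar w_n=h_0\,b_1^{m_1}h_1\cdots b_l^{m_l}h_l,\qquad l\le2D,\quad b_j\in\mathcal B,\quad h_j\in H,\quad|h_j|=o(n),
$$
where $\sum_j|b_j^{m_j}|\le\ell(w_n)+O(1)$.

Pass to a subsequence along which $l$ and the $b_j$ are constant and $m_j/n\to t_j$. Let $Y_j$ be the $V_1$-component of $b_j$. Then $\delta_{1/n}(b_j^{m_j})\to t_jY_j$ and
$$
\delta_{1/n}\bar w_n\to y:=(t_1Y_1)*_0\dots*_0(t_lY_l).
$$
Since $w_n$ is geodesic, \eqref{eq:pansu} gives
$$
\sum_j\|t_jY_j\|=\sum_jd_\infty(t_jY_j)\le\lim\frac{\ell(w_n)}n=d_\infty(y).
$$

As $H$ is cocompact, there are $g_n\in H$ with $\delta_{1/n}g_n\to x$. Comparing $w_n$ with a geodesic word for $g_n$, we obtain
$$
d_\infty(y)+\Lambda\|y-x\|_e^2\le d_\infty(x).
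$$
So for each $\Lambda$ we have a broken line of the required form with length at most $d_\infty(x)$, and its endpoint tends to $x$ as $\Lambda\to\infty$. A subsequential limit of these broken lines is the required minimizer.
\end{proof}

The singular trajectories of the Cartan group now give an obstruction that does not depend on the generating set.

\begin{corollary}\label{cor:cartan}
Suppose that a subgroup of finite index in $G$ maps onto the free nilpotent group of rank $2$ and step $3$. Then $G$ has no finite symmetric generating set with polynomial geodesic growth.
\end{corollary}

\begin{proof}
Assume the contrary, and choose $H$ inside the given subgroup. Passing to Malcev completions and then to graded algebras, we get a graded epimorphism $\pi$ from $M_\infty$ onto the Cartan group. Give the plane $\pi(V_1)$ the quotient norm. Choose a vector $v\ne0$ in this plane that is not parallel to any nonzero vector of $\pi(\mathcal Y)$. Lift it to $V\in V_1$ with $\|V\|=\|v\|$. The minimizer from $0$ to $V$ given by Th.~\ref{th:nec} projects to a broken line from the identity to $\exp v$, of length at most $\|v\|$.

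Take linear coordinates $(\xi,\eta)$ on the plane such that $\xi\le\|\cdot\|$, $\xi(v)=\|v\|$ and $\eta(v)=0$. On each segment of the broken line, the increment of $\xi$ must equal the length of the segment. The integral $\int\eta^2\,d\xi$ along a horizontal curve from the identity depends only on its endpoint in the Cartan group. It vanishes for the straight segment to $\exp v$. Hence $\eta\equiv0$ on the broken line, and its segments are parallel to $v$. This contradicts the choice of $v$.
\end{proof}

In particular, the embedding in Th.~\ref{th:main}(i) cannot in general have finite index.

\section{Embedding of virtually nilpotent groups}\label{sec:embedding}

Fix integers $s,b\ge1$. Consider square matrices over $\Z[z]/(z^{s+1})$ whose rows and columns are indexed by
$$
\Z/(s+1)\Z\times\{1,\dots,b\}.
$$
We call the first component of an index its \emph{layer}, and denote by $E_{uv}$ the matrix units. Let $H_{s,b}$ be the group generated by the matrices
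\begin{equation}\label{eq:gens}
I+zE_{uv},\qquad \operatorname{layer}(v)=\operatorname{layer}(u)+1.
\end{equation}
Let $F_{s,b}$ be the group of permutation matrices that shift all layers by a common amount. It permutes the matrices \eqref{eq:gens} transitively by conjugation. Put $G_{s,b}=H_{s,b}\rtimes F_{s,b}$. Finally, let $U_{s,b}$ be the group of integer block upper triangular matrices whose $s+1$ diagonal blocks are identity matrices of size $b$.

\begin{prop}\label{prop:examples}
The group $H_{s,b}$ is torsion-free nilpotent of step $s$, and it contains a copy of $U_{s,b}$. Each generator \eqref{eq:gens} commutes with all its conjugates in $H_{s,b}$.
\end{prop}

\begin{proof}
The matrices congruent to $I$ modulo $z$ form a torsion-free nilpotent group of step at most $s$, which contains $H_{s,b}$. Multiplying the block $(i,j)$ by $z^{j-i}$, for $0\le i\le j\le s$, embeds $U_{s,b}$ in this group. The group $U_{s,b}$ has step $s$ and is generated by the elementary matrices in the blocks $(i,i+1)$. Their images are among the matrices \eqref{eq:gens}. This proves the first claim.

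Let $I+e$, with $e=zE_{uv}$, be a generator, and let $h\in H_{s,b}$. The coefficient of $z^l$ in $h$ is supported on the pairs of indices whose layers differ by $l$ modulo $s+1$. Since $\operatorname{layer}(u)=\operatorname{layer}(v)+s$, the entry $h_{vu}$ is a multiple of $z^s$. Thus
$$
e\,h\,e=z^2h_{vu}E_{uv}=0.
$$
The same holds for $h^{-1}$. So both products of $e$ and $heh^{-1}$ vanish, and $I+e$ commutes with $I+heh^{-1}$.
\end{proof}

By Th.~\ref{th:suff}(b), the group $G_{s,b}$ has polynomial geodesic growth. For $b=1$ we get the examples of the Introduction.

\begin{corollary}
For every $s\ge1$, the group $G_{s,1}=\langle a,t\rangle$ is virtually nilpotent of step $s$ and has polynomial geodesic growth with respect to $\{a^{\pm1},t^{\pm1}\}$.
\end{corollary}

It remains to deduce Th.~\ref{th:main}. We use two classical embedding theorems.
\begin{itemize}
\item Let $\Gamma_0$ be a finitely generated torsion-free nilpotent group of step $s$, and let $\Delta$ be the augmentation ideal of $\Q\Gamma_0$. Then $\Gamma_0\cap(1+\Delta^{s+1})=\{1\}$ (Jennings \cite{jennings}).
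\item If $\Gamma_0$ is a normal subgroup of $\Gamma$, then $\Gamma$ embeds in the wreath product $\Gamma_0\wr(\Gamma/\Gamma_0)$ (Krasner--Kaloujnine \cite{kk}). We need this only for finite $\Gamma/\Gamma_0$.
\end{itemize}

\begin{proof}[Proof of Th.~\ref{th:main}]
Part (ii) is contained in Th.~\ref{th:nec}. In part (i) there is nothing to prove for finite groups. So let $\Gamma$ have a torsion-free nilpotent normal subgroup $\Gamma_0$ of step $s\ge1$, with finite quotient $Q$.

By Jennings' theorem, $\Gamma_0$ acts faithfully on $\Q\Gamma_0/\Delta^{s+1}$ by left multiplication. It preserves the image of $\Z\Gamma_0$, which is a free abelian group of finite rank that spans this space. The powers of $\Delta$ induce a filtration of this abelian group with $s+1$ torsion-free quotients, on which $\Gamma_0$ acts trivially. In a basis adapted to the filtration, $\Gamma_0$ is represented by integer block unitriangular matrices with $s+1$ diagonal blocks. Adding fixed basis vectors, we make all blocks have the same size $b$. Thus $\Gamma_0$ embeds in $U_{s,b}$, and hence in $G_{s,b}$.

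It follows that $\Gamma$ embeds in
$$
G=G_{s,b}\wr Q=H\rtimes F,\qquad H=(H_{s,b})^Q,\quad F=F_{s,b}\wr Q.
$$
The group $H$ is torsion-free nilpotent of step $s$, and $F$ is finite. Let $a$ be one of the generators \eqref{eq:gens} in one factor of $H$. Its $F$-conjugates generate $H$. By Prop.~\ref{prop:examples}, it commutes with all its $H$-conjugates. So $G$ has polynomial geodesic growth by Th.~\ref{th:suff}(b).
\end{proof}

\section{Conclusion}

We have determined the finitely generated subgroups of groups of polynomial geodesic growth. For the groups themselves, Th.~\ref{th:suff} gives a sufficient condition and Th.~\ref{th:nec} a necessary one, but we have not obtained a characterization. The following problems are left open:
\begin{itemize}
\item a criterion for polynomial geodesic growth of an arbitrary pair $(G,S)$ of step at least 3,
\item the degree of geodesic growth of $G_{s,1}$, and whether such degrees must be integers,
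\item the geodesic growth of groups whose asymptotic cones have chattering minimizers.
\end{itemize}

\end{document}
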